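\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hz}{\hat{z}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hW}{\hat{W}}
\newcommand{\hH}{\hat{H}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

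\title{\bf An elementary proof of the limit theory for\\ minus-sampling estimators in random tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flimmel, Pawlas and Yukich proved variance asymptotics and a central limit theorem for minus-sampling estimators of a mean cell characteristic in weighted Poisson--Voronoi tessellations. We give a short proof whose only probabilistic tools are the Mecke formula and the classical limit theorems for i.i.d.\ sums. A single variance inequality both removes the edge correction and splits the window into independent blocks. The proof needs a moment of order $p>2$, rather than $p>4$, and needs it only for the typical cell.
\end{abstract}

\section{Introduction}

When a tessellation is seen through a bounded window, a large cell is less likely than a small one to be visible in full. Minus-sampling compensates by dividing the contribution of each fully visible cell by the volume of the set of translations that keep it inside the window \cite{B99,M74}. Flimmel, Pawlas and Yukich \cite{FPY} developed the limit theory of this estimator for weighted Voronoi tessellations. The purpose of this paper is to give a simpler proof of their main theorem, \cite[Theorem 2.2]{FPY}. Their consistency theorem comes out of the same argument.

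The model is as follows. Let $\Pm$ be a stationary point process on $\R^d$ of intensity one, with independent marks of law $\mathbb{Q}_\MM$ in $\MM:=[0,\mu]$, $\mu<\infty$. Marked points are written $\hx=(x,m_x)$. A \emph{weight} is a continuous real function $\rho(y,\hx)$ of $y-x$ and $m_x$; continuity only serves to make cells closed and measurable. For any set $\A\subseteq\R^d\times\MM$, locally finite or not, the cell of $\hx$ is
\[
C(\hx,\A):=\{y\in\R^d:\rho(y,\hx)\le\rho(y,\hz)\text{ for all }\hz\in\A\}.
\]
The weights treated in \cite{FPY} give the Voronoi, Laguerre and Johnson--Mehl tessellations:
\[
\rho_1(y,\hx):=\|y-x\|,\qquad \rho_2(y,\hx):=\|y-x\|^2-m_x^2,\qquad \rho_3(y,\hx):=\|y-x\|-m_x .
\]

The proof in \cite{FPY} establishes decay of covariances for scores that depend on the window, treats generators outside the window by a co-area argument, and then invokes the Malliavin--Stein bounds of \cite{LSY}. Other general central limit theorems for geometric statistics include \cite{BY05,Pe07,PY05,Tr} and the recent \cite{BYY,CXY,TY}, some of which need only moments of order $p>2$. For Laguerre tessellations with unbounded marks see \cite{BGH}. We use none of these results.

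Instead we attach to each generator a ball that determines its cell. Cells with disjoint balls factorize exactly, so the variance of a sum over cells is controlled by the pairs of balls that meet (Lemma \ref{lem:var}). It follows by dominated convergence that the plain sum over the generators in the window is close in variance both to the truncated minus-sampling sum and to a sum of i.i.d.\ variables.

The closest earlier argument is that of Trinh \cite[Lemma 2.2 and Theorem 3.1]{Trinh}, whose form of Bernstein's block method we follow. He bounds the error by the Poincar\'e inequality, which calls for moments of add-one costs, uniformly over restrictions of the process to cubes. Lemma \ref{lem:var} replaces both the inequality and these moment bounds, and its proof also identifies the limiting variance. The lemma combines two familiar ideas: dependency graphs, used in geometric probability in \cite{AB,PY05}, and a very easy case of disjoint occurrence in the sense of \cite{vdB,BK}. The comparison with the plain sum is made in $L^1$ in \cite{FPY}, and computing the variance of that sum by the Mecke formula is standard \cite{BY05,Pe07}.

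\section{Main results}

Let $B_r(x)$ be the closed ball with center $x$ and radius $r$, let $W_\la:=[-\la^{1/d}/2,\la^{1/d}/2]^d$, and put $\hB_r(x):=B_r(x)\times\MM$ and $\hW_\la:=W_\la\times\MM$.

\begin{defn}
The radius $R(\hx,\A)$ is the least integer $k\ge1$ such that
\begin{equation}\label{eq:R}
C(\hx,\A\cap\hB_k(x))\ \subseteq\ B_k(x)\cap C(\hx,\hB_k(x)^c).
\end{equation}
It is infinite if there is no such $k$.
\end{defn}

Condition \eqref{eq:R} says that the generators in $B_k(x)$ already confine the cell to a part of that ball which no outside generator could claim.

For $\hx\in\Pm$ put $K_x:=C(\hx,\Pm)-x$ and $R_x:=R(\hx,\Pm)$. The law of the \emph{typical cell} $K$ and its radius $R$ is given by Campbell's formula
\begin{equation}\label{eq:campbell}
\E\sum_{\hx\in\Pm}f(x,K_x,R_x)=\E\int_{\R^d}f(x,K,R)\dint x,\qquad f\ge0\text{ measurable}.
\end{equation}
When $\Pm$ is Poisson we call it $\eta$. Then we may take $K=C(\0_M,\eta)$ and $R=R(\0_M,\eta)$, where $x_M$ denotes the point $x$ with an independent mark of law $\mathbb{Q}_\MM$. The symbols $\E^{x,y}$ and $\PP^{x,y}$ indicate that cells and radii are computed in $\eta\cup\{x_M,y_M\}$.

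Let $h$ be a measurable, translation invariant real function of closed sets, with $h(\emptyset)=0$. Put $\xi_x:=h(K_x)$ and $\xi:=h(K)$. With $W_\la\ominus F:=\{x:x+F\subseteq W_\la\}$, the minus-sampling estimator of $\E\xi$ is
\[
H_\la(\Pm):=\sum_{\hx\in\Pm}\frac{\xi_x\,\1\{x+K_x\subseteq W_\la\}}{\Vol(W_\la\ominus K_x)},
\]
where a fraction with denominator $0$ or $\infty$ is read as $0$. Keeping only the terms with $x\in W_\la$ gives $H_\la(\Pm\cap\hW_\la)$. Keeping, in these two sums, only the terms with $\Vol(W_\la\ominus K_x)\ge\la/2$ gives the \emph{truncated} estimators $\hH_\la(\Pm)$ and $\hH_\la(\Pm\cap\hW_\la)$. These are the four estimators of \cite{FPY}.

\begin{thm}\label{thm:first}
Suppose that $K$ is a.s.\ bounded and $\E|\xi|<\infty$.
\begin{enumerate}[(i)]
\item $\E H_\la(\Pm)=\E[\xi\,\1\{\Vol(W_\la\ominus K)>0\}]$.
\item The expectations of all four estimators tend to $\E\xi$ as $\la\to\infty$.
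\item If $\Pm=\eta$ and $R<\infty$ a.s., then all four estimators tend to $\E\xi$ in $L^1$.
\end{enumerate}
\end{thm}

For Poisson input define
\begin{equation}\label{eq:sigma}
\sigma^2:=\E\xi^2+\int_{\R^d}\gamma(x)\dint x,\qquad \gamma(x):=\E^{\0,x}[\xi_\0\xi_x]-(\E\xi)^2 .
\end{equation}

\begin{thm}\label{thm:main}
Let $\Pm=\eta$. Let $\rho$ be one of $\rho_1,\rho_2,\rho_3$, or any other weight for which $R$ has finite moments of all orders. Suppose that $\E|\xi|^p<\infty$ for some $p>2$.
\begin{enumerate}[(i)]
\item The function $\gamma$ is integrable, and
\[
\lim_{\la\to\infty}\la\Var\hH_\la(\eta\cap\hW_\la)=\lim_{\la\to\infty}\la\Var\hH_\la(\eta)=\sigma^2\in[0,\infty).
\]
\item If $G_\la$ is any of the four estimators, then as $\la\to\infty$
\[
\sqrt\la\,(G_\la-\E G_\la)\tod\mathcal{N}(0,\sigma^2),\qquad
\sqrt\la\,(H_\la(\eta)-\E\xi)\tod\mathcal{N}(0,\sigma^2).
\]
\end{enumerate}
\end{thm}

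\noindent{\em Remarks.} (i) Theorem \ref{thm:main} contains \cite[Theorem 2.2]{FPY}. There the $p$th moment is assumed bounded uniformly over the mark and over the insertion of an extra point, and the central limit theorem assumes $p>4$ and $\sigma^2>0$. For a general weight, the stabilization and diameter bounds on which \cite{FPY} relies imply our condition on $R$; see the end of Section \ref{sec:stab}.

\smallskip
\noindent(ii) Theorem \ref{thm:first}(ii) and (iii) contain the corresponding parts of \cite[Theorem 2.1]{FPY}. Part (i) is stated in the arXiv version of \cite{FPY} without the indicator, but the indicator is needed. For the Poisson--Voronoi tessellation and $h=1$ on nonempty sets we have $\E H_\la(\eta)<1$, because with positive probability no translate of $K$ fits in $W_\la$. By \eqref{eq:b} below, this bias does not affect Theorem \ref{thm:main}.

\smallskip
\noindent(iii) The proof in \cite{FPY} gives, as an intermediate step, a rate of normal approximation for the truncated estimators. Ours gives no rate. Nor do we revisit the verification in \cite[Section 5]{FPY} that $\sigma^2>0$ in particular examples.

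\medskip
\noindent{\bf Applications.} For the three classical tessellations the moment condition can be relaxed further, and it is often automatic.

\begin{thm}\label{thm:app}
For $\rho_1,\rho_2,\rho_3$ the conclusions of Theorem \ref{thm:main} hold whenever $\E[\xi^2\log(1+\xi^2)]<\infty$. In particular, they hold if $|h(F)|$ is bounded by a polynomial in $\diam F$.
\end{thm}

This covers the volume, inradius and circumradius, the intrinsic volumes of Voronoi and Laguerre cells, and the indicators used to estimate distribution functions.

\section{Stabilization of tessellations}\label{sec:stab}

We need two facts about the radius. The first is deterministic and holds for every weight.

\begin{prop}\label{prop:local}
(a) Enlarging $\A$ does not increase $R(\hx,\A)$.

\noindent(b) Whether $R(\hx,\A)=k$ depends only on $\hx$ and $\A\cap\hB_k(x)$. If $R(\hx,\A)=k$, then
\[
C(\hx,\A)=C(\hx,\A\cap\hB_k(x))\subseteq B_k(x).
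\]
\end{prop}

\begin{proof}
The right side of \eqref{eq:R} does not involve $\A$. The left side decreases as $\A$ grows and involves only $\A\cap\hB_k(x)$. This gives (a) and the first claim of (b). For the second claim, note that
\[
C(\hx,\A)=C(\hx,\A\cap\hB_k(x))\cap C(\hx,\A\setminus\hB_k(x)).
\]
The last set contains $C(\hx,\hB_k(x)^c)$, so by \eqref{eq:R} it may be omitted.
\end{proof}

The second fact is proved by a variant of the usual cone argument (compare \cite[Section 3]{FPY} and the sphere covering in \cite{BGH}), arranged to treat the three weights at once.

\begin{prop}\label{prop:tail}
For $\rho_1,\rho_2,\rho_3$ and Poisson input there are $J,c\in(0,\infty)$, depending only on $d$, such that $\PP(R>k)\le Je^{-ck^d}$ for all integers $k>6\mu$.
\end{prop}

\begin{proof}
Since marks lie in $[0,\mu]$, each of the three weights satisfies
\begin{equation}\label{eq:closer}
\|y-x\|>\|y-z\|+\mu\quad\Longrightarrow\quad\rho(y,\hx)>\rho(y,\hz).
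\end{equation}
Put $r:=k/3>2\mu$. Cover the sphere $\partial B_r(\0)$ by $J=J(d)$ balls of radius $r/4$ centered on it. Outside an event of probability at most $Je^{-ck^d}$, each of them contains a generator. Suppose that this is so.

If $\|y\|>r$, then some generator $z\in B_k(\0)$ is within distance $r/2$ of $ry/\|y\|$. Hence $\|y-z\|\le\|y\|-r/2<\|y\|-\mu$. If instead $\|y\|\le r$, then every $z\notin B_k(\0)$ satisfies $\|y-z\|>2r>\|y\|+\mu$. By \eqref{eq:closer}, these two observations give
\[
C(\0_M,\eta\cap\hB_k(\0))\subseteq B_r(\0)\subseteq C(\0_M,\hB_k(\0)^c).
\]
Thus $R\le k$.
\end{proof}

\noindent{\em Remark.} The proof of \cite[Theorem 2.2]{FPY} rests on random variables $D$ and $R^*$, with (stretched) exponential tails, such that $K\subseteq B_D(\0)$ and
\[
C(\0_M,(\eta\cup\A)\cap\hB_{R^*}(\0))=C(\0_M,\eta\cup\A)
\]
for all $\A$ with at most seven points. (Definition 3 of \cite{FPY} is written for the score, but it is explained and used there as a property of the cell.) For any weight, these conditions imply that $R$ has all moments. Indeed, take an integer $k\ge\max(1,D,R^*)$ and $\A=\{\hz\}$ with $z\notin B_k(\0)$. Then
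\[
C(\0_M,\eta\cap\hB_k(\0))\subseteq C(\0_M,\eta\cap\hB_{R^*}(\0))=C(\0_M,\eta\cup\{\hz\})\subseteq B_k(\0)\cap C(\0_M,\{\hz\}),
\]
and intersecting over all such $\hz$ gives $R\le k$.

\section{Proofs of the main results}

\noindent{\bf Preliminary lemmas.} We use the Mecke formula \cite[Corollary 3.2.3]{SW08} for one and two points: for measurable $g\ge0$,
\begin{align*}
\E\sum_{\hx\in\eta}g(\hx,\eta)&=\int\E g(x_M,\eta\cup\{x_M\})\dint x,\\
\E\sum_{\hx,\hy\in\eta,\ \hx\ne\hy}g(\hx,\hy,\eta)&=\iint\E g(x_M,y_M,\eta\cup\{x_M,y_M\})\dint x\dint y .
\end{align*}
Call two generators \emph{neighbors}, written $x\sim y$, if $\|x-y\|\le R_x+R_y$. Let $N_x$ be the number of neighbors of $x$, including $x$ itself. Let $N$ be the value of $N_\0$ in $\eta\cup\{\0_M\}$, and let $(K',R')$ be an independent copy of $(K,R)$.

\begin{lem}\label{lem:var}
Let $f$ be measurable, put $f_x:=f(x,K_x,R_x)$, and suppose that $\E\sum_{\hx\in\eta}|f_x|<\infty$. Then
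\[
\Var\sum_{\hx\in\eta}f_x\ \le\ 2\,\E\Big[N\int f(x,K,R)^2\dint x\Big].
\]
\end{lem}

\begin{proof}
Suppose first that $f\ge0$. Fix $x,y$ and integers $k,l\ge1$ with $k+l<\|x-y\|$, and work in $\eta\cup\{x_M,y_M\}$. By Proposition \ref{prop:local}(b), the variables $f_x\1\{R_x=k\}$ and $f_y\1\{R_y=l\}$ depend only on the configurations in the disjoint balls $B_k(x)$ and $B_l(y)$, respectively. So they are independent, and neither is affected by the other inserted point. Summing over $k$ and $l$ gives
\begin{equation}\label{eq:factor}
\E^{x,y}[f_xf_y\1\{x\not\sim y\}]=\E\big[f(x,K,R)\,f(y,K',R')\,\1\{\|x-y\|>R+R'\}\big].
\end{equation}
Drop the last indicator and integrate over $x$ and $y$. By the Mecke formula, $\E\sum_{x\not\sim y}f_xf_y\le(\E\sum_xf_x)^2$. Therefore
\[
\Var\sum_xf_x\le\E\sum_{x\sim y}f_xf_y\le\E\sum_{x\sim y}\frac{f_x^2+f_y^2}{2}=\E\sum_xN_xf_x^2=\E\Big[N\int f(x,K,R)^2\dint x\Big].
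\]
For general $f$, apply this to the positive and negative parts and use $\Var(X-Y)\le2\Var X+2\Var Y$.
\end{proof}

\begin{lem}\label{lem:N}
For every integer $n\ge1$,
\[
\PP(N>n)\le(\sqrt e/2)^n+2\,\E\big(\Vol B_{2R}(\0)-n/2\big)_+ .
\]
In particular, if $R$ has all moments, then so does $N$.
\end{lem}

\begin{proof}
Let $B$ be the ball of volume $n/2$ centered at $\0$. If $N>n$, then either $\eta$ has at least $n$ points in $B\times\MM$, or $\0$ has a neighbor outside $B$. The first event has probability at most $2^{-n}\E2^{\eta(B\times\MM)}=2^{-n}e^{n/2}$. By the Mecke formula and Proposition \ref{prop:local}(a), the second has probability at most
\[
\int_{B^c}\PP^{\0,y}(\|y\|\le R_\0+R_y)\dint y\le2\int_{B^c}\PP(\|y\|\le2R)\dint y=2\,\E\big(\Vol B_{2R}(\0)-n/2\big)_+ .\qedhere
\]
\end{proof}

We compare every statistic with the plain sum $T_\la$ below. Given a measurable $w\ge0$ with $\int w(x,F,r)\dint x\le\la$ for all $F$ and $r$, put
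\[
T_\la:=\sum_{\hx\in\Pm\cap\hW_\la}\xi_x,\qquad S(w):=\sum_{\hx\in\Pm}\xi_x\,w(x,K_x,R_x),
\]
\[
\delta(w):=\frac1\la\int\big|w(x,K,R)-\1\{x\in W_\la\}\big|\dint x\ \in[0,2].
\]
Assume that $\E|\xi|<\infty$. By \eqref{eq:campbell}, we have $\E T_\la=\la\E\xi$ and
\begin{equation}\label{eq:L1}
\la^{-1}\E|S(w)-T_\la|\le\E[|\xi|\,\delta(w)].
\end{equation}
If $\Pm=\eta$ and $w\le2$, then Lemma \ref{lem:var} and the bound $a^2\le2|a|$ for $|a|\le2$ give
\begin{equation}\label{eq:L2}
\la^{-1}\Var(S(w)-T_\la)\le4\,\E[\xi^2N\,\delta(w)].
\end{equation}

We make two choices of $w$. First, each of the four estimators equals $\la^{-1}S(w_\la)$, where $w_\la(x,F,r)$ is
\begin{equation}\label{eq:w}
\frac{\la\,\1\{x\in W_\la\ominus F\}}{\Vol(W_\la\ominus F)}
\end{equation}
multiplied by neither, one or both of $\1\{x\in W_\la\}$ and $\1\{\Vol(W_\la\ominus F)\ge\la/2\}$. For the truncated estimators, $w_\la\le2$. Second, given $L>0$, place $n:=\lfloor\la^{1/d}/L\rfloor^d$ disjoint translates $Q_1,\dots,Q_n$ of $(0,L)^d$ in $W_\la$, and put
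\[
v_{\la,L}(x,F,r):=\sum_{i=1}^n\1\{B_r(x)\subseteq Q_i\}\ \le\ \1\{x\in W_\la\}.
\]

\begin{lem}\label{lem:delta}
(a) If $K$ is bounded and nonempty, then $\delta(w_\la)\to0$ as $\la\to\infty$.

\noindent(b) As $\la\to\infty$, $\delta(v_{\la,L})\to\delta_L:=1-(1-2R/L)_+^d$. If $\Pm=\eta$, then $S(v_{\la,L})$ is a sum of $n$ i.i.d.\ variables $Y_1,\dots,Y_n$ whose law does not depend on $\la$.
\end{lem}

\begin{proof}
(a) Let $K\subseteq B_r(\0)$, and for large $\la$ let $W'$ be the centered cube of side $\la^{1/d}-2r$. Then $W'\subseteq W_\la\cap(W_\la\ominus K)$. Also $\Vol(W_\la\ominus K)\le\la$, since $K\ne\emptyset$. Hence $w_\la\ge1$ on $W'$ as soon as $\Vol W'\ge\la/2$. The identity $|a-b|=a+b-2\min(a,b)$ now gives $\delta(w_\la)\le2-2\Vol(W')/\la\to0$.

(b) We have $\delta(v_{\la,L})=1-n(L-2R)_+^d/\la$ and $n/\la\to L^{-d}$. Moreover $S(v_{\la,L})=\sum_iY_i$, where
\[
Y_i:=\sum_{k\ge1}\ \sum_{\hx\in\eta:\,B_k(x)\subseteq Q_i}\xi_x\1\{R_x=k\}.
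\]
By Proposition \ref{prop:local}(b), $Y_i$ is a function of $\eta\cap(Q_i\times\MM)$. Up to translation it is the same function for all $i$ and $\la$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:first}.} (i) For nonempty $F$, the integral of \eqref{eq:w} over $x$ is $\la\1\{\Vol(W_\la\ominus F)>0\}$. Apply \eqref{eq:campbell}.

(ii) Recall that $\xi=0$ when $K$ is empty. By \eqref{eq:L1}, Lemma \ref{lem:delta}(a) and dominated convergence, the difference between each estimator and $T_\la/\la$ tends to $0$ in $L^1$. The mean of $T_\la/\la$ is $\E\xi$.

(iii) By Lemma \ref{lem:delta}(b) and the law of large numbers, $\la^{-1}(S(v_{\la,L})-\E S(v_{\la,L}))\to0$ in $L^1$. So \eqref{eq:L1} gives $\limsup_\la\E|T_\la/\la-\E\xi|\le2\,\E[|\xi|\delta_L]$. The right side tends to $0$ as $L\to\infty$, and the comparison in (ii) finishes the proof. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:main} (i).} The radius $R$ has all moments, by Proposition \ref{prop:tail} or by assumption. Lemma \ref{lem:N} and H\"older's inequality then yield
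\begin{equation}\label{eq:moments}
R<\infty\text{ a.s.},\qquad\E[\xi^2N]<\infty,\qquad\E[|\xi|R^d]<\infty .
\end{equation}
Both parts of the theorem will be deduced from \eqref{eq:moments} alone.

By \eqref{eq:L2}, Lemma \ref{lem:delta}(a) and dominated convergence, either truncated estimator $\hat G_\la$ satisfies
\begin{equation}\label{eq:close}
\Var(\la\hat G_\la-T_\la)=o(\la).
\end{equation}
By the triangle inequality in $L^2$, it remains to show that $\gamma$ is integrable and that $\la^{-1}\Var T_\la\to\sigma^2$.

Since $\xi$ is integrable, the proof of \eqref{eq:factor} also applies to $f_x=\xi_x$. With $\xi':=h(K')$ it gives
\[
\gamma(x)=\E^{\0,x}[\xi_\0\xi_x\1\{\0\sim x\}]-\E[\xi\xi'\1\{\|x\|\le R+R'\}].
\]
In the first term use $|\xi_\0\xi_x|\le(\xi_\0^2+\xi_x^2)/2$. The two squares contribute equally to the integral over $x$, by stationarity and the substitution $x\mapsto-x$. So the Mecke formula and \eqref{eq:moments} show that $\gamma$ is defined almost everywhere and that
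\[
\int|\gamma(x)|\dint x\le\E[\xi^2N]+\E\big[|\xi\xi'|\Vol B_{R+R'}(\0)\big]<\infty .
\]
The sum $\sum_{\hx\in\eta\cap\hW_\la}|\xi_x|$ is square integrable by Lemma \ref{lem:var}. We may therefore expand $\E T_\la^2$ by the Mecke formula, and dominated convergence gives
\begin{equation}\label{eq:varT}
\frac{\Var T_\la}{\la}=\E\xi^2+\int\gamma(x)\,\frac{\Vol(W_\la\cap(W_\la-x))}{\la}\dint x\ \longrightarrow\ \sigma^2 .
\end{equation}
This proves (i). \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:main} (ii).} Let $Z_\la$ and $Z_{\la,L}$ be obtained from $T_\la$ and $S(v_{\la,L})$ by centering and dividing by $\sqrt\la$. By \eqref{eq:L2}, Lemma \ref{lem:delta}(b) and dominated convergence,
\[
\limsup_{\la\to\infty}\|Z_\la-Z_{\la,L}\|_2\le\varepsilon_L:=2\,(\E[\xi^2N\delta_L])^{1/2},\qquad\lim_{L\to\infty}\varepsilon_L=0 .
\]
The $Y_i$ have finite variance by Lemma \ref{lem:var}. Put $\sigma_L^2:=L^{-d}\Var Y_1$. As $\la\to\infty$ we have $\|Z_{\la,L}\|_2\to\sigma_L$, and $Z_{\la,L}\tod\mathcal{N}(0,\sigma_L^2)$ by the classical central limit theorem. In view of \eqref{eq:varT}, the first limit gives $|\sigma-\sigma_L|\le\varepsilon_L$. The functions $e^{is}$ and $e^{-s^2/2}$ are $1$-Lipschitz, so for all $t\in\R$
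\[
\limsup_{\la\to\infty}\big|\E e^{itZ_\la}-e^{-\sigma^2t^2/2}\big|\le2|t|\,\varepsilon_L .
\]
Letting $L\to\infty$ gives $Z_\la\tod\mathcal{N}(0,\sigma^2)$. By \eqref{eq:close}, this proves the central limit theorem for both truncated estimators.

Finally, let $G_\la$ be an untruncated estimator and $\hat G_\la$ its truncation. By \eqref{eq:campbell} and Theorem \ref{thm:first}(i), both $\E|G_\la-\hat G_\la|$ and $|\E H_\la(\eta)-\E\xi|$ are at most
\[
b_\la:=\E\big[|\xi|\,\1\{\Vol(W_\la\ominus K)<\la/2\}\big].
\]
Since $K\subseteq B_R(\0)$, the event in the indicator forces $\la^{1/d}-2R<(\la/2)^{1/d}$. That is, it forces $R^d>c\la$ for a constant $c=c(d)>0$. Hence
\begin{equation}\label{eq:b}
b_\la\le(c\la)^{-1}\,\E[|\xi|R^d]=o(\la^{-1/2}).
\end{equation}
So we may remove the truncation, and we may replace $\E H_\la(\eta)$ by $\E\xi$. \qed

\section{Proof of Theorem \ref{thm:app}}

It suffices to check \eqref{eq:moments}. By Proposition \ref{prop:tail}, $R^d$ has an exponential tail. Thus $R<\infty$ a.s., and $\E[|\xi|R^d]<\infty$ by the Cauchy--Schwarz inequality. By Lemma \ref{lem:N}, $N$ also has an exponential tail, so $\E[Ne^{aN}]<\infty$ for some $a>0$. Distinguishing whether or not $aN\le\log(1+\xi^2)$, we obtain
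\[
\xi^2N\le a^{-1}\xi^2\log(1+\xi^2)+Ne^{aN},
\]
and so $\E[\xi^2N]<\infty$. The last assertion of the theorem follows from $\diam K\le2R$. \qed

\begin{thebibliography}{99}\small

\bibitem{AB} F. Avram and D. Bertsimas (1993). On central limit theorems in geometrical probability. \emph{Ann. Appl. Probab.} {\bf 3}, 1033--1046.

\bibitem{B99} A. Baddeley (1999). Spatial sampling and censoring. In \emph{Stochastic Geometry: Likelihood and Computation}, Chapman and Hall, 37--78.

\bibitem{BY05} Yu. Baryshnikov and J. E. Yukich (2005). Gaussian limits for random measures in geometric probability. \emph{Ann. Appl. Probab.} {\bf 15}, 213--253.

\bibitem{vdB} J. van den Berg (1996). A note on disjoint-occurrence inequalities for marked Poisson point processes. \emph{J. Appl. Probab.} {\bf 33}, 420--426.

\bibitem{BK} J. van den Berg and H. Kesten (1985). Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} {\bf 22}, 556--569.

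\bibitem{BGH} C. Bhattacharjee, A. Gusakova and C. Hirsch (2026). Functional central limit theorems for Laguerre tessellations. arXiv:2610.06372.

\bibitem{BYY} B. B{\l}aszczyszyn, D. Yogeshwaran and J. E. Yukich (2026). Limit theory for Lipschitz-localized statistics in random geometric models. arXiv:2605.28430.

\bibitem{CXY} T. Cong, A. Xia and J. E. Yukich (2026). Quantitative CLTs for geometric statistics of dependent marked point processes. arXiv:2606.27898.

\bibitem{FPY} D. Flimmel, Z. Pawlas and J. E. Yukich (2020). Limit theory for unbiased and consistent estimators of statistics of random tessellations. \emph{J. Appl. Probab.} {\bf 57}, 679--702. Statements and numbering are cited from the 2019 version, arXiv:1906.03097.

\bibitem{LSY} R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich (2019). Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} {\bf 29}, 931--993.

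\bibitem{M74} R. E. Miles (1974). On the elimination of edge effects in planar sampling. In \emph{Stochastic Geometry}, Wiley, 228--247.

\bibitem{Pe07} M. D. Penrose (2007). Gaussian limits for random geometric measures. \emph{Electron. J. Probab.} {\bf 12}, 989--1035.

\bibitem{PY05} M. D. Penrose and J. E. Yukich (2005). Normal approximation in geometric probability. In \emph{Stein's Method and Applications}, Singapore University Press, 37--58.

\bibitem{SW08} R. Schneider and W. Weil (2008). \emph{Stochastic and Integral Geometry}. Springer.

\bibitem{Tr} T. Trauthwein (2022). Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.

\bibitem{TY} T. Trauthwein and J. E. Yukich (2026). Second-order Poincar\'e inequalities and localization on the Poisson space. arXiv:2605.23292.

\bibitem{Trinh} K. D. Trinh (2018). On central limit theorems in stochastic geometry. arXiv:1804.02823.

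\end{thebibliography}

\end{document}
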